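\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\i{\mathrm{i}}
\def\ve{{\varepsilon}}
\def\CL{{\mathcal L}}
\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\sB{{\mathsf B}}
\def\MA{\operatorname{MA}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{On Bernstein inequalities on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A17, 41A63, 32U35, 32W20}
\keywords{Bernstein inequality, Markov inequality, $L^p$, equilibrium measure, Baran metric}

\begin{abstract}
Baran's Bernstein inequality is shown to hold in $L^p$ of the equilibrium measure, $0<p\le\infty$, on every
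nonpluripolar compact set in $\RR^d$, with a constant that depends only on $d/p$. On regular sets, its factor
is the best possible continuous one, up to that constant, at every interior point and in every direction.
Inequalities of all orders are obtained on every nonpluripolar compact set in $\CC^d$. They imply that a Markov
set has the same Markov exponent in all these norms.
\end{abstract}

\maketitle

\section{Introduction}

A Bernstein inequality in the uniform norm is available on every compact set $K\subset\RR^d$ with nonempty
interior $K^\circ$. Baran \cite{B1,B2} proved that a real polynomial $f$ of degree at most $n$ satisfies
\begin{equation}\label{eq:Baran}
  |\partial_j f(x)| \le n\, D_j^+V_K(x) \sqrt{\|f\|_K^2-f(x)^2}, \qquad x\in K^\circ,
\end{equation}
where $V_K$ is the extremal function of $K$ and $D_j^+V_K(x)=\liminf_{t\to0^+}V_K(x+\i t e_j)/t$.

In the $L^p$ norm, inequalities of this strength have been found one domain at a time. Xu \cite{X23} and Ge and
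Xu \cite{GX} improved the classical inequalities on the triangle and the simplex. Beberok and Xu \cite{BX} proved
that, on the unit ball $\BB^d$,
\begin{equation}\label{eq:BX}
  \|\Phi_j^r\partial_j^r f\|_{L^p(W,\BB^d)} \le c\,n^r\|f\|_{L^p(W,\BB^d)}, \qquad
  \Phi_j(x)=\frac{\sqrt{1-\|x\|^2}}{\sqrt{x_j^2+1-\|x\|^2}},
\end{equation}
for $1\le p\le\infty$ and doubling weights $W$ that are even in each variable. They noticed that the new factor
equals $1/D_j^+V_K$ on both the ball and the simplex, and that an $L^p$ form of \eqref{eq:Baran} had otherwise
been considered only on some cuspidal domains. The same factor has since appeared in $L^2$ on a trapezoid
\cite{Be}. For $d=1$ it is a multiple of the reciprocal of the equilibrium density, and Nagy and To\'okos
\cite{NT} obtained an asymptotically sharp $L^p$ inequality on finite unions of intervals. There are also $L^p$
inequalities with factors built from the distance to the boundary on $C^2$ and $C^\alpha$ domains \cite{DP1,DKP}.

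These results suggest that \eqref{eq:Baran} itself has an $L^p$ form. We prove that it does, with no condition on
the shape of $K$. If $\mu_K$ denotes the equilibrium measure of $K$, our main theorem gives
\begin{equation}\label{eq:intro}
  \left\|\frac{\partial_j f}{D_j^+V_K}\right\|_{L^p(\mu_K,K^\circ)}
   \le e\Big(1+\frac dp\Big)\, n\,\|f\|_{L^p(\mu_K,K)}, \qquad 0<p\le\infty .
\end{equation}
More is true: the direction of differentiation may vary from point to point, and the inequality holds between
distribution functions. We also prove a converse. On a regular set, a continuous vector field satisfies an $L^p$
Bernstein inequality if and only if it is bounded in the Baran metric. The choice of measure matters, since
\eqref{eq:intro} is false for the Lebesgue measure with any constant independent of $K$.

Our second theorem concerns derivatives of all orders on compact sets in $\CC^d$. Its factor is the distance,
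along a complex line, to the level set $\{V_K=1/n\}$. For $d=1$, weighted $L^p$ inequalities in terms of this
distance were proved on quasismooth curves by Andrievskii \cite{A}. Together with a recent theorem of
Bia\l as-Cie\.z and Pierzcha\l a \cite{BP}, our result shows that the Markov exponent of a Markov set in
$L^p(\mu_K)$ equals its Markov exponent in the uniform norm, for every $p>0$.

A general set offers no spectral operator and no explicit localized kernel. We use instead a substitute for the
Calder\'on--Zygmund decomposition. The set $\{|f|>\lambda\}$ is enlarged to a set of comparable equilibrium
measure, outside of which $f$ behaves as if it were bounded by $\lambda$ on all of $K$. The enlarged set comes
from the plurisubharmonic envelope of a difference of plurisubharmonic functions. Such envelopes, and the estimate
of their Monge--Amp\`ere mass on the contact set, are borrowed from K\"ahler geometry; see Darvas, Di Nezza and Lu
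\cite{DDL} and Guedj and Lu \cite{GL}.

The next section collects the facts we need on the equilibrium measure and the Baran metric. The main
inequalities are stated and proved in Section 3, and the converse in Section 4. Section 5 is a short complement
on doubling measures, which extends \eqref{eq:BX} to every convex body.

The letters $c,c'$ stand for positive constants, not always the same, that do not depend on the polynomial or
its degree.

\section{Preliminary}

The first subsection lists standard results of pluripotential theory. The second one defines the Baran metric
and compares it with the Dini derivative in \eqref{eq:Baran}, and the third one deals with convex bodies.

We write $\Pi_n^d$, $n\ge1$, for the space of complex polynomials of degree at most $n$ in $d$ variables, and
call a polynomial real if its coefficients are real. The Euclidean norm is $\|\cdot\|$ and the uniform norm on
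$K$ is $\|\cdot\|_K$. For $K\subset\RR^d$, the interior and the boundary are taken in $\RR^d$.

\subsection{Extremal function and equilibrium measure}
The facts in this subsection can be found in \cite{BT,GZ,Kl}. Let $\CL$ be the class of plurisubharmonic (psh)
functions $u$ on $\CC^d$ for which $u(z)-\log^+\|z\|$ is bounded above, and let $\CL^+$ be the subclass for which
this difference is bounded. For a compact set $K\subset\CC^d$,
\begin{align}\label{eq:VK}
  V_K(z)&=\sup\{u(z): u\in\CL,\ u\le0 \text{ on } K\}\\
   &=\sup\big\{\tfrac1n\log|f(z)|: n\ge1,\ f\in\Pi_n^d,\ \|f\|_K\le1\big\}. \notag
\end{align}
We always assume that $K$ is nonpluripolar. This holds, for instance, if $K\subset\RR^d$ has positive Lebesgue
measure. The upper semicontinuous regularization of $V_K$ will be denoted by $V$. It is nonnegative, belongs to
$\CL^+$, and equals $V_K$ outside a pluripolar set. The set $K$ is {\it regular} if $V_K$ is continuous, in which
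case $V=V_K$. By \eqref{eq:VK},
\begin{equation}\label{eq:BW}
   |f(z)|\le \|f\|_K\, e^{nV(z)}, \qquad f\in\Pi_n^d,\quad z\in\CC^d .
\end{equation}

For a locally bounded psh function $u$, let $\MA(u)$ be the Monge--Amp\`ere measure $(dd^cu)^d$, normalized to
have total mass $1$ whenever $u\in\CL^+$. It does not charge pluripolar sets. In the following list, all psh
functions are locally bounded.
\begin{enumerate}
\item[(M1)] $\MA(tu+w)\ge \MA(tu)=t^d\MA(u)$ for $t>0$.
\item[(M2)] If $u\le w$, then $\MA(u)\le\MA(w)$ on the set $\{u=w\}$.
\item[(M3)] If $u,w\in\CL^+$, then $\MA(w)\{u<w\}\le\MA(u)\{u<w\}$.
\item[(M4)] If $u_j\downarrow u$ and $w_j\downarrow w$, then $w_j\MA(u_j)\to w\MA(u)$ weakly.
\item[(M5)] If $F$ is continuous on $\CC^d$ and $h$ is its largest psh minorant, then $\MA(h)=0$ on $\{h<F\}$.
\end{enumerate}
Here (M2) is a case of Demailly's inequality for $\MA(\max\{u,w\})$, (M3) is the comparison principle, and (M4)
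and (M5) are the convergence and balayage theorems of Bedford and Taylor.

The {\it equilibrium measure} of $K$ is $\mu_K=\MA(V)$. It is a probability measure on $K$, and $V=0$ holds
$\mu_K$-almost everywhere. We write $\|f\|_p$ for the (quasi)norm of $L^p(\mu_K)$. If $K$ is regular, then
$\mu_K$ has the Bernstein--Markov property \cite{NZ}: for each $p>0$ there are numbers $b_n$ such that
\begin{equation}\label{eq:BM}
   \|f\|_K\le b_n\|f\|_p, \quad f\in\Pi_n^d, \qquad\hbox{and}\qquad b_n^{1/n}\to1 .
\end{equation}

The extremal function of $[-1,1]$ is $G(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|=|\Im\arccos\zeta|$. For the real unit
ball, Lundin's formula reads
\begin{equation}\label{eq:Lundin}
   V_{\BB^d}(z)=\tfrac12 G\big(\|z\|^2+|z_1^2+\cdots+z_d^2-1|\big),
\end{equation}
and $\mu_{\BB^d}$ is a constant multiple of $(1-\|x\|^2)^{-1/2}\d x$.

\subsection{The Baran metric}
Let $K\subset\RR^d$. For $x\in K$ and $v\in\RR^d$, we define
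\begin{equation}\label{eq:delta}
  \delta_K(x,v)=\limsup_{\zeta\to0,\ \zeta\notin\RR}\frac{V(x+\zeta v)}{|\Im\zeta|}\in[0,\infty].
\end{equation}
If $K$ contains the real ball $B$ with center $x$ and radius $s$, then $V\le V_B$, so that
\begin{equation}\label{eq:interior}
   V(x+\zeta v)\le G(\zeta\|v\|/s) \qquad\hbox{and}\qquad \delta_K(x,v)\le\|v\|/s .
\end{equation}
Moreover, $\mu_K\le\mu_B$ on $B$ by (M2). Hence $\mu_K$ is absolutely continuous on $K^\circ$, and the next lemma
shows that $\delta_K(x,e_j)=D_j^+V_K(x)$ for $\mu_K$-almost every $x\in K^\circ$.

\begin{lem}\label{lem:Dini}
Let $v\in\RR^d\setminus\{0\}$. Then
\begin{enumerate}
\item[(i)] $\delta_K(x,v)=\limsup_{t\to0^+}V(x+\i tv)/t$ for every $x\in K^\circ$;
\item[(ii)] $\delta_K(x,v)=\liminf_{t\to0^+}V_K(x+\i tv)/t$ for Lebesgue almost every $x\in K^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in K^\circ$, and put $g(\zeta)=V(x+\zeta v)$ and $I=\{s\in\RR: x+sv\in K^\circ\}$. The function $g$ is
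nonnegative and subharmonic, and $g(\bar\zeta)=g(\zeta)$. It has at most logarithmic growth, so its Riesz measure
$\sigma$ is finite. By \eqref{eq:interior}, $g$ has a least harmonic majorant $H$ in the upper half-plane $\HH$,
and $H$ vanishes continuously on $I$. By reflection, $H(\zeta)/\Im\zeta$ has a finite limit $b(s)$ as
$\zeta\to s\in I$. The Riesz decomposition in $\HH$ is $g=H-U$, where
$$
  U(\zeta)=\int_\HH k(\zeta,w)\,\d\sigma(w), \qquad
  k(\zeta,w)=\frac12\log\Big(1+\frac{4\Im\zeta\,\Im w}{|\zeta-w|^2}\Big).
$$
Let $a(s)=\int_\HH 2\Im w\,|w-s|^{-2}\d\sigma(w)$. Fatou's lemma gives
$\liminf_{\zeta\to s}U(\zeta)/\Im\zeta\ge a(s)$. Therefore $a(s)\le b(s)<\infty$ and
\begin{equation}\label{eq:b-a}
   \delta_K(x+sv,v)\le b(s)-a(s), \qquad s\in I .
\end{equation}

For (i), we use the estimate
$$
   \frac1\tau\int_0^\tau\frac{k(\i t,w)}{t}\,\d t\le c\,\frac{\Im w}{|w|^2}, \qquad \tau>0,\quad w\in\HH .
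$$
Indeed, the integrand is at most $8\Im w/|w|^2$ where $|\i t-w|\ge|w|/2$. The remaining values of $t$ lie in
$(|w|/2,3|w|/2)$ and contribute at most an absolute constant to the integral. They occur only if $\tau>|w|/2$ and
$\Im w>|w|/2$. By dominated convergence, the mean of $g(\i t)/t$ over $(0,\tau)$ tends to $b(0)-a(0)$ as
$\tau\to0$. With \eqref{eq:b-a}, this proves (i).

For (ii), let $k^*(s,w)=\sup_{t>0}k(s+\i t,w)/t$. By translation and dilation, $\int_\RR k^*(s,w)\,\d s$ does not
depend on $w$. It is finite, because $k^*(s,\i)\le\min\{2s^{-2},\,8+\log(1+6s^{-2})\}$. Thus
$k^*(s,\cdot)\in L^1(\sigma)$ for almost every $s\in I$. For such $s$, dominated convergence gives
$g(s+\i t)/t\to b(s)-a(s)$, and this limit equals $\delta_K(x+sv,v)$ by (i). It remains to replace $V$ by $V_K$.
The set $\{V_K<V\}$ lies in the $-\infty$ set of a psh function, and the latter set meets $\RR^d$ in a null set.
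For almost every real line parallel to $v$, it therefore meets the complexified line in a polar set, whose
projection on the real axis has length zero. Both sides of (ii) are Borel functions of $x$, so Fubini's theorem
completes the proof.
\end{proof}

\subsection{Convex bodies}
Let $K\subset\RR^d$ be a convex body, $x\in K^\circ$ and $v\ne0$. Such a set is regular. Burns, Levenberg, Ma'u
and R\'ev\'esz \cite{BLMR} proved that $\lim_{t\to0^+}V(x+\i tv)/t=1/b^*$, where $b^*$ is the supremum of all
$b>0$ for which some ellipse
\begin{equation}\label{eq:ellipse}
   \theta\mapsto x-a+a\cos\theta+bv\sin\theta, \qquad a\in\RR^d,
\end{equation}
lies in $K$. Thus $\delta_K(x,v)=1/b^*$. On the ball, \eqref{eq:Lundin} gives
\begin{equation}\label{eq:deltaB}
   \delta_{\BB^d}(x,v)^2=\|v\|^2+\frac{\langle x,v\rangle^2}{1-\|x\|^2}.
\end{equation}

\begin{lem}\label{lem:convex}
If $K$ is a convex body, then $V(x+\zeta v)\le|\zeta|\,\delta_K(x,v)$ for $x\in K^\circ$, $v\in\RR^d$ and
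$\zeta\in\CC$.
\end{lem}

\begin{proof}
If the ellipse \eqref{eq:ellipse} lies in $K$, the affine map $(z_1,z_2)\mapsto x-a+z_1a+z_2bv$ sends $\BB^2$
into $K$. By \eqref{eq:VK} and \eqref{eq:Lundin},
$$
  V(x+\zeta bv)\le V_{\BB^2}(1,\zeta)=\tfrac12G(1+2|\zeta|^2)=\operatorname{arcsinh}|\zeta|\le|\zeta| .
$$
Now let $b\to b^*$.
\end{proof}

\section{$L^p$ Bernstein Inequalities for Equilibrium Measure}

We state three theorems in the first subsection, along with examples that mark their limits. The theorems are
proved in the next two subsections, and the examples in the last one.

\subsection{Main result}
A vector field on $K$ is a Borel map $X$ from $K$ to $\RR^d$ or $\CC^d$. For $r\in\NN$, we put
$$
   D_X^rf(x)=\frac{\d^r}{\d\zeta^r}f\big(x+\zeta X(x)\big)\Big|_{\zeta=0}, \qquad D_X=D_X^1 .
$$
For example, $D_X^r=\phi^r\partial_j^r$ if $X=\phi\,e_j$. We also put
$$
   \kappa(s)=\frac{(1+s)^{1+s}}{s^s}\le e(1+s), \quad s>0, \qquad \kappa(0)=1 .
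$$

\begin{thm}\label{thm:main}
Let $K\subset\RR^d$ be compact and nonpluripolar. Let $X$ be a real vector field such that
$\delta_K(x,X(x))\le1$ for $\mu_K$-almost every $x$. Then, for every real $f\in\Pi_n^d$, $A>1$ and $\lambda>0$,
\begin{equation}\label{eq:distr}
  \mu_K\bigg\{f^2+\Big(\frac{D_Xf}{An}\Big)^2>\lambda^2\bigg\}
   \le\Big(\frac{A}{A-1}\Big)^d\mu_K\big\{|f|>\lambda\big\}.
\end{equation}
Consequently,
\begin{equation}\label{eq:main}
   \|D_Xf\|_p\le\kappa(d/p)\,n\,\|f\|_p, \qquad 0<p\le\infty .
\end{equation}
\end{thm}

By Lemma \ref{lem:Dini}, we may take $X=e_j/D_j^+V_K$ on $K^\circ$ and $X=0$ on $\partial K$, which gives
\eqref{eq:intro}. As $p\to\infty$, the constant in \eqref{eq:main} tends to the constant $1$ of \eqref{eq:Baran}.

The second theorem allows complex sets, higher derivatives, and generalized Jacobi weights
\begin{equation}\label{eq:W}
   W=\prod_{l=1}^m|Q_l|^{\gamma_l}, \qquad \gamma=\sum_{l=1}^m\gamma_l\deg Q_l,
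\end{equation}
where the $Q_l$ are nonzero polynomials and $\gamma_l\ge0$.

\begin{thm}\label{thm:higher}
Let $K\subset\CC^d$ be compact and nonpluripolar, and let $W$ be given by \eqref{eq:W}. Let $n\in\NN$ and let
$X$ be a vector field such that, for $\mu_K$-almost every $x$,
\begin{equation}\label{eq:disc}
    V\big(x+\zeta X(x)\big)\le\frac1n, \qquad |\zeta|\le1 .
\end{equation}
Then, for $f\in\Pi_n^d$, $r\in\NN$ and $0<p<\infty$,
\begin{equation}\label{eq:higher}
  \|D_X^rf\|_{L^p(W\mu_K)}\le 2^{(d+\gamma)/p}e^{6(1+\gamma/p)}\,4^r r!\,\|f\|_{L^p(W\mu_K)} .
\end{equation}
\end{thm}

This contains inequalities of both Bernstein and Markov type. On a convex body, Lemma \ref{lem:convex} shows that
$X/n$ satisfies \eqref{eq:disc} if $\delta_K(x,X(x))\le1$ on $K^\circ$ and $X=0$ on $\partial K$. Hence
$D_X^r$ is bounded by $c\,n^r$. A constant field leads to a Markov inequality.

Let $m_p(K)$ be the infimum of all $m$ such that $\|\partial_jf\|_p\le c\,n^m\|f\|_p$ for all $j$, $n$ and
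$f\in\Pi_n^d$. Define $m(K)$ in the same way with the norm $\|\cdot\|_K$. The set $K$ is a {\it Markov set} if
$m(K)<\infty$.

\begin{thm}\label{thm:Markov}
Let $K\subset\CC^d$ be compact and $0<p<\infty$. If $V_K(z)\le c\dist(z,K)^\alpha$ near $K$ for some
$\alpha>0$, then
\begin{equation}\label{eq:Markov}
   \|\partial_jf\|_p\le c'\,n^{1/\alpha}\|f\|_p, \qquad f\in\Pi_n^d,\quad 1\le j\le d .
\end{equation}
Furthermore, $m_p(K)=m(K)$ for every Markov set $K$.
\end{thm}

The next three examples explain why Theorem \ref{thm:main} uses the equilibrium measure, why it is restricted to
the first order, and why its constant depends on $d$.

\begin{exam}\label{exam1}
Let $0<p<\infty$ and $f(x)=x$. For each $R\ge2$ there is a finite union of intervals $K\subset\RR$ such that
$$
  \int_K|f(x)|^p\,\d x\le 2+\pi \qquad\hbox{and}\qquad
  \int_K\Big|\frac{f'(x)}{\delta_K(x,1)}\Big|^p\d x\ge(cR)^p,
$$
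where $c$ is an absolute constant.
\end{exam}

\begin{exam}\label{exam2}
Let $K=\{x\in\RR^2: |\,\|x\|^2-1|\le\ve\}$, $0<\ve\le\frac12$. The field $X(x)=(-x_2,x_1)$ satisfies
$\delta_K(x,X(x))\le1$ on $K^\circ$. For $f(x)=\|x\|^2-1$, however, $D_X^2f\ge\ve^{-1}\|f\|_K$ on $K$.
\end{exam}

\begin{exam}\label{exam3}
Let $K=[-1,1]^d$. For each $n$, there are $f\ne0$ and $X$ as in Theorem \ref{thm:main} such that
$\|D_Xf\|_2\ge\frac{2\sqrt2}{\pi}\sqrt d\,n\,\|f\|_2$.
\end{exam}

\begin{rem}
We have not determined the best constant in \eqref{eq:main}. For $p=2$, its order in $d$ lies between $\sqrt d$
and $d$. For a fixed finite union of intervals and $p\ge1$, the constant $1+o(1)$ of \cite{NT} is better than
ours as $n\to\infty$.
\end{rem}

\begin{rem}
Every continuum $K\subset\CC$ satisfies $V(z)\le c\sqrt{\dist(z,K)/\diam K}$ with an absolute constant, by
Beurling's estimate. Hence \eqref{eq:higher} gives $\|f'\|_p\le c_p\,n^2\|f\|_p/\diam K$ on all continua,
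rectifiable or not, with $c_p$ depending only on $p$.
\end{rem}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:higher}}
If $u\in\CL$ vanishes on $K$, then $u\le V$. The following lemma says what survives of this when $u$ vanishes on
only a part of $K$.

\begin{lem}\label{lem:key}
Let $K\subset\CC^d$ be compact and nonpluripolar, let $u\in\CL$ be continuous and nonnegative, and let $A>1$.
There is a Borel set $S\subset K$ with
\begin{equation}\label{eq:S}
   \mu_K(S)\le\Big(\frac{A}{A-1}\Big)^d\mu_K\{u>0\}
\end{equation}
such that every $x\in K\setminus S$ satisfies $u(x)=0$ and
\begin{equation}\label{eq:means}
  \int_0^{2\pi}u(x+e^{\i\theta}w)\,\d\theta\le A\int_0^{2\pi}V(x+e^{\i\theta}w)\,\d\theta,
  \qquad w\in\CC^d .
\end{equation}
\end{lem}

\begin{proof}
Consider the obstacle
$$
   F=\min\Big\{V,\frac{AV-u}{A-1}\Big\}=\frac{AV-\max\{u,V\}}{A-1}.
$$
Since $u\in\CL$ and $V\in\CL^+$, the difference $u-V$ is bounded above. Thus $V-C\le F\le V$ for some number $C$.

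We first construct a psh minorant of $F$ whose Monge--Amp\`ere measure is carried by the contact set. Let $V_j$
be smooth psh functions that decrease to $V$, obtained by convolution, and define $F_j$ as $F$ with $V_j$ in
place of $V$. The functions $F_j$ are continuous and decrease to $F$. Their largest psh minorants $h_j$ satisfy
$h_j\ge V-C$. Hence they decrease to a psh function $h$ with $V-C\le h\le F$. In particular, $h\in\CL^+$ and
\begin{equation}\label{eq:h}
    h\le V, \qquad (A-1)h+u\le AV \qquad\hbox{on } \CC^d .
\end{equation}
By (M5), $(F_j-h_j)\MA(h_j)=0$. The function $F_j-h_j$ is a fixed linear combination of $V_j$, $\max\{u,V_j\}$ and
$h_j$, and (M4) applies to each of these three sequences. It follows that $(F-h)\MA(h)=0$, so that $\MA(h)$ is
carried by $\{h=F\}$.

Let $\Gamma=\{h=F<V\}$. By (M3),
$$
   \mu_K\{h<V\}\le\MA(h)\{h<V\}=\MA(h)(\Gamma).
$$
At each point of $\Gamma$, we have $u>V\ge0$, and the second inequality in \eqref{eq:h} is an equality. By (M1)
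and (M2), therefore,
$$
  (A-1)^d\MA(h)(\Gamma)\le\MA\big((A-1)h+u\big)(\Gamma)\le\MA(AV)(\Gamma)\le A^d\mu_K\{u>0\}.
$$
Since $\mu_K\{V>0\}=0$, the set $S=K\cap(\{h<V\}\cup\{V>0\})$ satisfies \eqref{eq:S}.

If $x\in K\setminus S$, then $h(x)=V(x)=0$, and \eqref{eq:h} gives $u(x)=0$. Since $h$ is psh, its mean over each
circle $x+e^{\i\theta}w$ is at least $h(x)=0$. Integrating the second inequality in \eqref{eq:h} over this circle
proves \eqref{eq:means}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f$ is not constant. As in Baran's proof of \eqref{eq:Baran}, we compose $f$ with the extremal
function of the interval. The function
$$
    u(z)=\frac1n\,G\Big(\frac{f(z)}{\lambda}\Big)
$$
is continuous, nonnegative, and belongs to $\CL$. Since $f$ is real on $K$, the sets $\{u>0\}$ and
$\{|f|>\lambda\}$ coincide there. Let $S$ be the set given by Lemma \ref{lem:key}.

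The set $\{f=\pm\lambda\}$ is pluripolar. Hence $\mu_K$-almost every $x\in K\setminus S$ satisfies
$|f(x)|<\lambda$ and $\delta_K(x,v)\le1$, where $v=X(x)$. Fix such a point. From $G=|\Im\arccos|$ and
\eqref{eq:delta}, we obtain, as $\zeta\to0$ through nonreal values,
$$
  u(x+\zeta v)=\frac{|D_Xf(x)|}{n\sqrt{\lambda^2-f(x)^2}}\,|\Im\zeta|+O(|\zeta|^2), \qquad
  V(x+\zeta v)\le(1+o(1))\,|\Im\zeta| .
$$
We apply \eqref{eq:means} with $w=tv$, divide by $t$, and let $t\to0^+$. The result is
$$
    |D_Xf(x)|\le An\sqrt{\lambda^2-f(x)^2}.
$$
Thus the set on the left-hand side of \eqref{eq:distr} is contained in $S$ up to a $\mu_K$-null set, and
\eqref{eq:distr} follows from \eqref{eq:S}.

For $p<\infty$, we multiply \eqref{eq:distr} by $p\lambda^{p-1}$ and integrate over $\lambda>0$. This gives
$$
    \|D_Xf\|_p\le A\Big(\frac{A}{A-1}\Big)^{d/p}n\,\|f\|_p ,
$$
which is \eqref{eq:main} when $A=1+d/p$. For $p=\infty$, we take $\lambda=\|f\|_\infty$ in \eqref{eq:distr} and
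let $A\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $N=n+\gamma/p$ and $\lambda>0$. We apply Lemma \ref{lem:key} with $A=2$ to
$$
    u=\frac1N\log^+\frac{|f|\,W^{1/p}}{\lambda}\in\CL .
$$
Let $x\in K\setminus S$ satisfy \eqref{eq:disc} and $W(x)>0$, and put $v=X(x)$. By \eqref{eq:means}, the
nonnegative subharmonic function $\zeta\mapsto u(x+\zeta v)$ has mean at most $2/n$ over the unit circle. The
Poisson kernel is at most $3$ for $|\zeta|\le\frac12$. Since $N/n\le1+\gamma/p$, it follows that
\begin{equation}\label{eq:half}
   |f(x+\zeta v)|\,W(x+\zeta v)^{1/p}\le e^{6(1+\gamma/p)}\lambda, \qquad |\zeta|\le\tfrac12 .
\end{equation}

Next we replace $W(x+\zeta v)$ by $W(x)$. Factoring the polynomials $Q_l(x+\zeta v)$, we can write
$$
   W(x+\zeta v)=W(x)\prod_k|1-a_k\zeta|^{\beta_k}, \qquad \beta_k\ge0,\quad \sum_k\beta_k\le\gamma .
$$
Put $a_k'=a_k$ if $|a_k|\le2$, and $a_k'=4/\bar a_k$ otherwise. Then $|a_k'|\le2$, and
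$|1-a_k'\zeta|\le|1-a_k\zeta|$ on the circle $|\zeta|=\frac12$. By the maximum principle, the function
$$
   |f(x+\zeta v)|\,W(x)^{1/p}\prod_k|1-a_k'\zeta|^{\beta_k/p}
$$
is bounded by the right-hand side of \eqref{eq:half} for $|\zeta|\le\frac12$. For $|\zeta|\le\frac14$, the product
is at least $2^{-\gamma/p}$. Cauchy's estimate on this smaller disc yields
$$
   |D_X^rf(x)|\,W(x)^{1/p}\le C\lambda, \qquad C=2^{\gamma/p}e^{6(1+\gamma/p)}4^rr! .
$$
By \eqref{eq:S}, we conclude that
$$
  \mu_K\big\{|D_X^rf|\,W^{1/p}>C\lambda\big\}\le2^d\mu_K\big\{|f|\,W^{1/p}>\lambda\big\},
$$
and integration against $p\lambda^{p-1}\d\lambda$ proves \eqref{eq:higher}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Markov}}
Under the H\"older condition, the constant field $X=c'n^{-1/\alpha}e_j$ satisfies \eqref{eq:disc} if $c'$ is
small. Hence \eqref{eq:Markov} follows from Theorem \ref{thm:higher}. By the main theorem of \cite{BP}, a Markov
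set is regular and satisfies the H\"older condition for every $\alpha<1/m(K)$. Therefore $m_p(K)\le m(K)$.

The opposite inequality is a consequence of a Nikolskii inequality; compare Baran and Kowalska \cite{BK}. We
include the details. The inequality we need is
\begin{equation}\label{eq:Nik}
    \|f\|_K\le c\,(n\log n)^{d/p}\|f\|_p, \qquad f\in\Pi_n^d,\quad n\ge2 .
\end{equation}
To prove it, fix $\alpha<1/m(K)$. We may assume that $\diam K\le1$ and that $\|f\|_K=|f(x_0)|=1$ with $x_0\in K$.
By \eqref{eq:BW} and the Schwarz lemma, $V\le1/n$ and $|f|\ge1/e$ on the closed ball $B\subset\CC^d$ with center
$x_0$ and radius $s=c'n^{-1/\alpha}$, where $c'\le 1/e$ is small. Put $\ve=1/(n\log(1/s))\le\frac12$ and
$$
   w=\frac{1-\ve}{n}\log|f|+\ve\psi+\frac4n, \qquad \psi(z)=\log\max\{\|z-x_0\|,s\}.
$$
Then $w\in\CL$, and $w\ge2/n>V$ on $B$, so that $w>V$ in a neighborhood of $B$. The probability measure
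$\MA(\psi)$ is carried by $B$. By (M1) and (M3),
$$
   \ve^d\le\MA(\max\{w,V\})\{w>V\}\le\mu_K\{w>V\}\le\mu_K\{|f|>e^{-8}\},
$$
where the last step uses $\psi\le0$ on $K$. This proves \eqref{eq:Nik}.

Suppose now that $\|\partial_jf\|_p\le Mn^m\|f\|_p$ for all $n$ and $f\in\Pi_n^d$. Iteration and \eqref{eq:Nik}
give $\|\partial_j^kf\|_K\le c\,(n\log n)^{d/p}(Mn^m)^k\|f\|_K$. By Taylor's formula,
$$
   |f(x+\zeta e_j)|\le c\,(n\log n)^{d/p}\|f\|_K, \qquad x\in K,\quad |\zeta|\le(Mn^m)^{-1}.
$$
We apply this to $f^k\in\Pi_{kn}^d$ with $k=\lceil\log n\rceil$ and take $k$th roots. It follows that
$|f(x+\zeta e_j)|\le c\|f\|_K$ for $|\zeta|\le(M(kn)^m)^{-1}$. Cauchy's estimate then gives
$\|\partial_jf\|_K\le c\,(n\log n)^m\|f\|_K$. Hence $m(K)\le m_p(K)$. \qed

\subsection{Proof for examples}
Let $T_m$ be the Chebyshev polynomial of degree $m$. For Example \ref{exam1}, take $\ve=R^{-p-1}$,
$m\ge R\log(2/\ve)$, and
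$$
   K=[-1,1]\cup E, \qquad E=\{x\in\RR: |T_m(x/R)|\le\ve\}\subset[-R,R].
$$
The substitution $x=R\cos\theta$ shows that $E$ has length at most $\pi R\ve$, which gives the first estimate.
Since $E$ is the full preimage of $[-\ve,\ve]$ under $T_m(\cdot/R)$,
$$
   V(z)\le V_E(z)=\frac1mG\Big(\frac{T_m(z/R)}{\ve}\Big)\le G\Big(\frac zR\Big)+\frac1m\log\frac2\ve
   \le\frac{c'}R, \qquad |z|\le1 .
$$
As $V=0$ on $[-1,1]$, the maximum principle in the upper half-disc shows that $R\,\delta_K(x,1)$ is bounded by an
absolute constant for $|x|\le\frac12$. This gives the second estimate.

The annulus in Example \ref{exam2} is regular. For $x\in K^\circ$ and small $t>0$, the point $x+\i tX(x)$ lies on
the complexification of the circle of radius $\|x\|\sqrt{1-t^2}$ about the origin, at an angle with imaginary
part $\operatorname{arctanh}t$. This circle lies in $K$, and polynomials restrict to trigonometric polynomials on
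it. Thus $V(x+\i tX(x))\le\operatorname{arctanh}t$, and Lemma \ref{lem:Dini} gives $\delta_K(x,X(x))\le1$. On the
other hand, $D_X^2f=2\|x\|^2\ge1$ and $\|f\|_K=\ve$.

In Example \ref{exam3}, $V(z)=\max_jG(z_j)$. Hence $\delta_K(x,v)=\max_j|v_j|(1-x_j^2)^{-1/2}$ on $K^\circ$, and
$\mu_K$ is uniform in the variables $\theta_j=\arccos x_j$. Take $f(x)=\sum_jT_n(x_j)$ and
$X_j(x)=(1-x_j^2)^{1/2}\operatorname{sign}T_n'(x_j)$. Then $\|f\|_2=\sqrt{d/2}$, while
$D_Xf=n\sum_j|\sin n\theta_j|$ has mean $2nd/\pi$.

\section{Sharpness of the Baran Metric}

In this section, we show that the factor in Theorem \ref{thm:main} cannot be improved by more than a constant
near any interior point. For a real vector field $X$ on $K\subset\RR^d$, let
$$
   M_{n,p}(X)=\sup_f\frac{\|D_Xf\|_p}{\|f\|_p}, \qquad \Delta(X)=\sup_{x\in K^\circ}\delta_K\big(x,X(x)\big),
$$
where $f$ runs over the nonzero real polynomials in $\Pi_n^d$. Both quantities may be infinite.

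\begin{thm}\label{thm:converse}
Let $K\subset\RR^d$ be a regular compact set with nonempty interior, and let $0<p<\infty$. If $X$ is continuous
on $K^\circ$ and zero on $\partial K$, then
$$
  \Delta(X)\le\liminf_{n\to\infty}\frac{M_{n,p}(X)}{n}\le\sup_{n\ge1}\frac{M_{n,p}(X)}{n}
   \le\kappa(d/p)\,\Delta(X).
$$
In particular, $M_{n,p}(X)=O(n)$ if and only if $X$ is bounded in the Baran metric.
\end{thm}

\begin{proof}
The last inequality follows from Theorem \ref{thm:main} by homogeneity. For the first one, let
$\liminf M_{n,p}(X)/n<M'<M<\infty$, and let $\mathcal N$ be the infinite set of all $n$ with
$M_{n,p}(X)\le M'n$. Fix a point of $K^\circ$. After a translation and a dilation, we may assume that it is the
origin and that $K\subset\frac12\BB^d$. We need to show that $\delta_K(0,v)\le M$, where $v=X(0)$, and we may
assume $v\ne0$.

We first freeze the field. Let $B$ be a small open real ball centered at the origin. By continuity and
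\eqref{eq:interior}, $\Delta((v-X)\mathbf 1_B)\to0$ as $B$ shrinks. We apply Theorem \ref{thm:main} to this field
and use the triangle inequality for $\|\cdot\|_p^{\min\{1,p\}}$. For $B$ small enough, this gives
\begin{equation}\label{eq:local}
   \|\mathbf 1_B\,D_vg\|_p\le Mn\,\|g\|_p, \qquad g\in\Pi_n^d \hbox{ real},\quad n\in\mathcal N .
\end{equation}

In order to iterate \eqref{eq:local}, we need to control the derivatives outside $B$. Fix $0<\ve<\frac12$ and put
$Q(z)=1-z_1^2-\cdots-z_d^2$. On the compact set $K\setminus B$, we have $V=0$ and $\frac34\le Q<1$. By continuity,
there is an $\eta>0$ such that
\begin{equation}\label{eq:eta}
   V(x+\zeta v)+\ve\log|Q(x+\zeta v)|\le0, \qquad x\in K\setminus B,\quad |\zeta|\le\eta .
\end{equation}
Let $n\in\mathcal N$ be large and $m=\lceil\ve n\rceil$. Let $P\in\Pi_{n-2m}^d$ be real with $\|P\|_K\le1$, and
put $f=PQ^m$. By \eqref{eq:BW} and \eqref{eq:eta}, $|f|\le1$ on the discs in \eqref{eq:eta}. Hence
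$|D_v^kf|\le k!\,\eta^{-k}$ on $K\setminus B$. Together with \eqref{eq:local}, this shows that the numbers
$a_k=\|D_v^kf\|_p/k!$ satisfy
$$
    a_0\le1, \qquad a_k^p\le\Big(\frac{Mn}{k}\Big)^pa_{k-1}^p+\eta^{-kp}, \quad k\ge1 .
$$
For $0<t\le\eta$ and $0\le k\le n$, it follows by induction that
$$
    (t^ka_k)^p\le\sum_{j=0}^k\Big(\frac{(Mnt)^j}{j!}\Big)^p\le(n+1)\,e^{pMnt}.
$$
Since $Q(\i tv)\ge1$, Taylor's formula at the origin and \eqref{eq:BM} give
\begin{equation}\label{eq:growth}
   |P(\i tv)|\le|f(\i tv)|\le b_n\sum_{k=0}^nt^ka_k\le b_n(n+1)^{1+1/p}e^{Mnt}.
\end{equation}

Finally, let $R\in\Pi_s^d$ satisfy $\|R\|_K\le1$, and put $l=\lfloor(n-2m)/s\rfloor$. Then $R^l=P_1+\i P_2$ with
real polynomials $P_1$ and $P_2$ to which \eqref{eq:growth} applies. Taking logarithms, dividing by $n$, and
letting $n\to\infty$ in $\mathcal N$, we obtain
$$
    \frac{1-2\ve}{s}\log|R(\i tv)|\le Mt, \qquad 0<t\le\eta .
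$$
The number $\eta$ does not depend on $R$. By \eqref{eq:VK}, $(1-2\ve)V(\i tv)\le Mt$ for $0<t\le\eta$. Lemma
\ref{lem:Dini} now gives $(1-2\ve)\,\delta_K(0,v)\le M$, and we let $\ve\to0$.
\end{proof}

\begin{rem}
On the ball with the weight $(1-\|x\|^2)^{-1/2}$, the theorem shows that a function $\phi$, continuous in the open
ball, satisfies $\|\phi\,\partial_jf\|_p\le c\,n\|f\|_p$ for all $n$ and $f\in\Pi_n^d$ if and only if
$|\phi|\le c'\Phi_j$. Thus the factor in \eqref{eq:BX} admits no further improvement.
\end{rem}

\section{Doubling Measures on Convex Bodies}

On a convex body, the equilibrium measure can be replaced by any doubling measure. This section does not use Lemma
\ref{lem:key}. It combines Lemma \ref{lem:convex} with two theorems of Dai and Prymak \cite{DP2}, by the maximal
function method that Dai \cite{Dai} used on the sphere.

After an affine map, we may assume that $\BB^d\subset K\subset d\,\BB^d$. Following Dubiner, the paper \cite{DP2}
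uses the distance
$$
  \rho(x,y)=\max_{\|\xi\|=1}\Big|\sqrt{\langle x,\xi\rangle-a_\xi}-\sqrt{\langle y,\xi\rangle-a_\xi}\Big|,
  \qquad a_\xi=\min_{z\in K}\langle z,\xi\rangle .
$$
Theorems 2.1 and 2.2 there state the following, with constants that depend only on $d$. Every real
$f\in\Pi_n^d$ satisfies
\begin{equation}\label{eq:DP1}
    |f(x)-f(y)|\le c\,n\rho(x,y)\|f\|_K, \qquad x,y\in K,
\end{equation}
and for every $x\in K$ there is a real $P_x\in\Pi_n^d$ with
\begin{equation}\label{eq:DP2}
    P_x(x)=1, \qquad 0\le P_x(y)\le c\exp\big(-c'\sqrt{n\rho(x,y)}\big), \quad y\in K .
\end{equation}
Let $\sB(x,t)=\{y\in K:\rho(x,y)\le t\}$. A finite Borel measure $\nu$ on $K$ is {\it doubling}, with constant
$L$, if $0<\nu(\sB(x,2t))\le L\,\nu(\sB(x,t))$ for all $x\in K$ and $t>0$. The Lebesgue measure is doubling with
$L=4^d$ \cite[Theorem 2.3]{DP2}.

\begin{thm}\label{thm:doubling}
Let $\nu$ be a doubling measure on the convex body $K$. Let $X$ be a real vector field with $\Delta(X)\le1$ that
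vanishes on $\partial K$. Then, for $0<p<\infty$, $r\in\NN$ and every real $f\in\Pi_n^d$,
$$
     \|D_X^rf\|_{L^p(\nu)}\le c\,n^r\|f\|_{L^p(\nu)},
$$
where $c$ depends only on $d$, $p$, $r$ and $L$.
\end{thm}

\begin{proof}
Choose $\beta$ with $2^{\beta p}=2L$, and define
$$
    f^*(x)=\max_{y\in K}|f(y)|\,(1+n\rho(x,y))^{-\beta}.
$$
By \eqref{eq:DP2}, $\|fP_x\|_K\le cf^*(x)$. Lemma \ref{lem:convex}, \eqref{eq:BW} and Cauchy's estimate on
$|\zeta|\le1/n$ show that $|D_X^kg(x)|\le e^2k!\,n^k\|g\|_K$ for $g\in\Pi_{2n}^d$. We apply this to $g=fP_x$ and
$g=P_x$. Since $P_x(x)=1$, the Leibniz rule and induction on $r$ give
$$
     |D_X^rf(x)|\le c\,n^rf^*(x), \qquad x\in K .
$$

It remains to estimate $f^*$. Fix $x$, and let $y$ be a point where the maximum defining $f^*(x)$ is attained. The
triangle inequality gives $f^*(y)\le(1+n\rho(x,y))^\beta f^*(x)=|f(y)|$, so that $\|fP_y\|_K\le c|f(y)|$. By
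\eqref{eq:DP1}, $|fP_y|\ge\frac12|f(y)|$ on $\sB(y,\ve/n)$, where $\ve\in(0,1)$ depends only on $d$ and $\beta$.
Hence $|f|\ge c'|f(y)|$ on this ball. For $z$ in the same ball, $1+n\rho(x,z)\le2(1+n\rho(x,y))$ and
$\nu(\sB(z,1/n))\le c\,\nu(\sB(y,\ve/n))$. Therefore
$$
    f^*(x)^p\le c\int_K\frac{|f(z)|^p\,(1+n\rho(x,z))^{-\beta p}}{\nu(\sB(z,1/n))}\,\d\nu(z).
$$
A decomposition into dyadic annuli shows that
$$
  \int_K(1+n\rho(x,z))^{-\beta p}\,\d\nu(x)\le\nu(\sB(z,1/n))\Big(1+\sum_{j\ge0}L^{j+1}2^{-j\beta p}\Big),
$$
and the series equals $2L$. By Fubini's theorem, $\|f^*\|_{L^p(\nu)}\le c\|f\|_{L^p(\nu)}$.
\end{proof}

\begin{rem}
On $\BB^d$, put $\hat x=(x,\sqrt{1-\|x\|^2})$. For a unit vector $\xi$, we have
$2(1-\langle x,\xi\rangle)=\|\hat x-(\xi,0)\|^2$, so that $\sqrt2\,\rho(x,y)\le\|\hat x-\hat y\|$. Conversely,
$\|x-y\|\le2\sqrt2\,\rho(x,y)$ and $|\sqrt{1-\|x\|}-\sqrt{1-\|y\|}|\le\rho(x,y)$. Hence $\rho$ is equivalent to the
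usual distance $\arccos\langle\hat x,\hat y\rangle$ on the ball. By \eqref{eq:deltaB}, the fields
$$
    \Phi_j(x)\,e_j \qquad\hbox{and}\qquad \frac{x_ie_j-x_je_i}{\sqrt{x_i^2+x_j^2}}
$$
have length one in the Baran metric. Theorem \ref{thm:doubling} thus gives both inequalities of
\cite[Theorem 3.1]{BX} for all $0<p<\infty$, and without any symmetry of the weight.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} V. Andrievskii, Weighted $L_p$ Bernstein-type inequalities on a quasismooth curve in the complex
plane, {\it Acta Math. Hungar.} {\bf 135} (2012), 8--23.

\bibitem{B1} M. Baran, Bernstein type theorems for compact sets in $\RR^n$, {\it J. Approx. Theory} {\bf 69}
(1992), 156--166.

\bibitem{B2} M. Baran, Bernstein type theorems for compact sets in $\RR^n$ revisited, {\it J. Approx. Theory}
{\bf 79} (1994), 190--198.

\bibitem{BK} M. Baran and A. Kowalska, Generalized Nikolskii's property and asymptotic exponent in Markov's
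inequality, arXiv:1706.07175.

\bibitem{Be} T. Beberok, Weighted Bernstein-type inequalities on a trapezoidal domain, arXiv:2609.33283.

\bibitem{BX} T. Beberok and Y. Xu, On Bernstein inequalities on the unit ball, arXiv:2511.09713.

\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, {\it Acta Math.}
{\bf 149} (1982), 1--40.

\bibitem{BP} L. Bia\l as-Cie\.z and R. Pierzcha\l a, H\"older continuity of Green functions for Markov sets,
arXiv:2611.33131.

\bibitem{BLMR} D. Burns, N. Levenberg, S. Ma'u and Sz. R\'ev\'esz, Monge--Amp\`ere measures for convex bodies and
Bernstein--Markov type inequalities, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 6325--6340.

\bibitem{Dai} F. Dai, Multivariate polynomial inequalities with respect to doubling weights and $A_\infty$
weights, {\it J. Funct. Anal.} {\bf 235} (2006), 137--170.

\bibitem{DKP} F. Dai, A. Kro\'o and A. Prymak, On Bernstein- and Marcinkiewicz-type inequalities on multivariate
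$C^\alpha$-domains, arXiv:2204.02349.

\bibitem{DP1} F. Dai and A. Prymak, $L^p$-Bernstein inequalities on $C^2$-domains and applications to
discretization, arXiv:2010.06728.

\bibitem{DP2} F. Dai and A. Prymak, Optimal polynomial meshes exist on any multivariate convex domain,
arXiv:2205.14111.

\bibitem{DDL} T. Darvas, E. Di Nezza and C. H. Lu, The metric geometry of singularity types, {\it J. Reine Angew.
Math.} {\bf 771} (2021), 137--170.

\bibitem{GX} Y. Ge and Y. Xu, Sharp Bernstein inequalities on simplex, {\it Constr. Approx.} (2025).

\bibitem{GL} V. Guedj and C. H. Lu, Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds,
{\it J. Eur. Math. Soc.} (2025).

\bibitem{GZ} V. Guedj and A. Zeriahi, {\it Degenerate Complex Monge--Amp\`ere Equations}, EMS Tracts in
Mathematics {\bf 26}, European Mathematical Society, 2017.

\bibitem{Kl} M. Klimek, {\it Pluripotential Theory}, Clarendon Press, Oxford, 1991.

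\bibitem{NT} B. Nagy and F. To\'okos, Bernstein inequality in $L^\alpha$ norms, {\it Acta Sci. Math. (Szeged)}
{\bf 79} (2013), 129--174.

\bibitem{NZ} Nguyen Thanh Van and A. Zeriahi, Familles de polyn\^omes presque partout born\'ees, {\it Bull. Sci.
Math.} {\bf 107} (1983), 81--91.

\bibitem{X23} Y. Xu, Bernstein inequality on conic domains and triangles, arXiv:2205.01320.

\end{thebibliography}

\end{document}
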